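\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Q}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\bar}{\overline}
\numberwithin{equation}{section}

\begin{document}
\title[H\"older graphs with nonvanishing Levi curvature]
{On H\"older continuous graphs with nonvanishing Levi curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graphs in $\C^2$ whose Levi curvature is a prescribed smooth function that has no zeros and is nondecreasing in the height (a nonzero constant, for example). We show that a viscosity solution which is H\"older continuous with exponent greater than $1/2$ is smooth. The theorem of Citti, Lanconelli and Montanari requires Lipschitz continuity.

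The conclusion persists if the equation is only assumed to hold off a line parallel to the $\operatorname{Re} w$-axis, and in this form the exponent $1/2$ is sharp. We also solve the Dirichlet problem classically for boundary data of class $C^{1,\theta}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Levi curvature}

We use coordinates $(z,w)=(x+iy,t+iv)$ on $\C^2$ and put $\xi=(x,y,t)$. Let $e$ be the unit vector in the $v$-direction, $J$ multiplication by $i$, and $\ip{\cdot}{\cdot}$ the real inner product.

For a unit vector $N$ let $H_N$ be the complex line orthogonal to $N$ and $JN$, and set
\[
\Delta_N f=D^2f(h,h)+D^2f(Jh,Jh),
\]
where $h$ is any unit vector in $H_N$. The \emph{Levi curvature} of the boundary of $\{\rho<0\}$ is $\Delta_N\rho/|D\rho|$, with $N=D\rho/|D\rho|$. It does not depend on the defining function $\rho$.

For the region $v>u(\xi)$ above a graph we obtain
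\begin{equation}\label{E:KDef}
\K[u]=\frac{\Delta_N u}{W},\qquad W=\sqrt{1+|Du|^2},\qquad N=\frac{(Du,-1)}{W}.
\end{equation}
(A formula in coordinates is given in \S\ref{SS:Coord}.)

\subsection{The regularity problem}

Let $\Omega\subset\R^3$ be open. We consider the \emph{Levi equation}
\begin{equation}\label{E:Levi}
\K[u]=k(\xi,u)
\end{equation}
under the assumption
\begin{equation}\label{E:Hyp}
k\in C^\infty(\Omega\times\R),\qquad k\ne0 \text{ everywhere},\qquad k_v\ge0 .
\end{equation}
A continuous function $u$ is a \emph{viscosity subsolution} if $\K[\varphi]\ge k(\xi,u)$ at each local maximum of $u-\varphi$, for every $C^2$ function $\varphi$. Supersolutions are defined by reversing the inequality at local minima, and a \emph{viscosity solution} is both [CIL].

The equation is not elliptic at any point. Nevertheless Citti, Lanconelli and Montanari [CLM] proved that Lipschitz solutions, obtained by elliptic regularization, are smooth. For the prescribed mean curvature equation a Lipschitz hypothesis is made unnecessary by the interior gradient estimate [BDM], [Kor]. We ask how far it can be relaxed for \eqref{E:Levi}.

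We will show that under \eqref{E:Hyp} \emph{every viscosity solution of class $C^{\alpha}$ with $\alpha>1/2$ is smooth} (Theorem \ref{T:Main}). This remains true if the equation is only assumed off the line $z=0$, and that statement fails for $\alpha=1/2$ (Theorem \ref{T:Line}).

\subsection{Plan of paper}
Examples and earlier results are collected in \S\ref{S:Spec}. In \S\ref{S:Normal} we derive a differential inequality for $\log W$, and in \S\ref{S:Dir} we use it to construct approximate solutions.

The main step is in \S\ref{S:Dist}. There the distance to a H\"older graph is used to build weights of logarithmic size which are very strongly subharmonic along steep hypersurfaces. In \S\ref{S:Reg} these weights are used to lower the bound for $\log W$ repeatedly, until it no longer depends on the approximation.

Coordinates and signs are dealt with in \S\ref{S:Norm}.

\subsection{Note}
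We do not decide whether \emph{every} continuous viscosity solution is smooth under \eqref{E:Hyp}. In particular, the sharpness of $1/2$ is claimed only for Theorem \ref{T:Line}. See Question \ref{Q:Cont}.

\section{Special cases and relations to earlier work}\label{S:Spec}

The case $k\equiv0$ is that of Levi-flat graphs, which are foliated by complex curves [BG], [Shc]. Every continuous function of $t$ alone is then a viscosity solution, being a locally uniform limit of smooth ones. So no regularity theorem of the above kind holds when $k\equiv 0$.

For general $k$, Slodkowski and Tomassini [ST] constructed Lipschitz solutions of the Dirichlet problem with sufficiently smooth data, by elliptic regularization and a global gradient bound; see also [DM]. Citti [Cit] proved smoothness of classical solutions when $k\ne0$. To state the theorem of [CLM], set
\begin{equation}\label{E:Reg}
\K_\eps[u]=\K[u]+\eps\,\omega(Du)\,u_{tt},\qquad \omega=W^{-3}.
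\end{equation}
This operator is elliptic for $\eps>0$. We will use only that $\omega$ is a smooth positive function of $Du$.

\begin{Thm}[{[CLM]}]\label{T:CLM}
Let $k\in C^\infty(\Omega\times\R)$ have no zeros. Suppose that $\eps_j\searrow0$, that $u_j\in C^2(\Omega)$ solves $\K_{\eps_j}[u_j]=k(\xi,u_j)$, that $|u_j|+|Du_j|$ is bounded independently of $j$, and that $u_j\to u$ pointwise. Then $u$ is smooth and solves \eqref{E:Levi} classically.
\end{Thm}

Interior gradient estimates for the Levi equation were obtained by Martino and Montanari [MM]. As far as we know, they require $k$ to be strictly increasing in $v$, and so do not cover constant $k$.

For functions independent of $t$ the equation reduces to
\begin{equation}\label{E:Rigid}
u_{xx}+u_{yy}=k\,(1+u_x^2+u_y^2)^{3/2},
\end{equation}
a viscous Hamilton--Jacobi equation with cubic growth. Interior estimates for such equations go back to Lions [Lio], and $1/2$ is the natural H\"older exponent for cubic growth [CLP].

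\begin{Ex}\label{X:Cusp}
Take $k=1$ and $u=U(s)$, $s=|z|$, with $U'=f^{-1/2}$. Then \eqref{E:Rigid} becomes
\[
f'=2f/s-2(1+f)^{3/2}.
\]
For $0<s\le1/10$ the right side is less than $1$ on the line $f=s$ and greater than $4$ on the line $f=4s$. So a solution that lies between these lines at $s=1/10$ stays between them as $s$ decreases to $0$. With $U(0)=0$ we get $\sqrt s\le U\le2\sqrt s$.

Thus $u$ is of class $C^{1/2}$ and is a smooth solution for $0<|z|<1/10$, but it has a cusp along the line $z=0$.
\end{Ex}

\begin{Ex}
Let $\rho=t+|z|^2-v^3$ and let $k$ be the Levi curvature of the level sets of $\rho$. This function is smooth and positive near the origin. The graph of $u=(t+|z|^2)^{1/3}$ is the smooth hypersurface $\rho=0$, so $u$ is a viscosity solution near the origin, but it is not Lipschitz. Without the condition $k_v\ge0$, therefore, H\"older continuity with an arbitrary exponent does not imply smoothness.
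\end{Ex}

In \S\S\ref{S:Normal}--\ref{S:Dist} we write $B_r$ for the ball of radius $r$ about $0$ in $\R^3$, and we assume that $k$ is smooth and satisfies
\begin{equation}\label{E:Bounds}
0<k_0\le k\le k_2,\qquad |Dk|\le k_1,\qquad k_v\ge0,\qquad rk_2<1 .
\end{equation}
These conditions are needed on $\bar B_r\times\R$ in \S\S\ref{S:Normal}--\ref{S:Dir} and on $\bar B_{2r}\times\R$ in \S\ref{S:Dist}. The reduction to this case is explained in \S\ref{SS:Local}.

\section{Variation of the normal}\label{S:Normal}

\subsection{The Jacobi equation}

Let $Z$ be the graph of a smooth function $u$, with normal $N$ as in \eqref{E:KDef}, and put $T=JN$ and $H=H_N$. Let $S=\nabla N$ be the shape operator and $S_H$ its compression to $H$. The Levi curvature of $Z$ is
\[
K=\tr S_H=\tr S-\ip{ST}{T}.
\]
We write $\nabla_H$ for the $H$-component of the gradient on $Z$ and $\Delta_H$ for the trace over $H$ of the Riemannian Hessian. For a function $\Phi$ on $\C^2$ we have $\Delta_H(\Phi|_Z)=\D_{N,K}\Phi$, where
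\begin{equation}\label{E:DDef}
\D_{N,\kappa}\Phi=\Delta_N\Phi-\kappa\ip{D\Phi}{N}.
\end{equation}

Let $p=-\ip Ne=1/W$ and let $V=-e-pN$ be the tangential part of $-e$. Then $\nabla p=SV$ and $\nabla_XV=-pSX$. By the Codazzi equation,
\[
\nabla^2p(X,X)=\ip{(\nabla_VS)X}{X}-p\,|SX|^2 .
\]
Let $\Gamma$ be $J$ applied to the $H$-component of $ST$. The vector $\nabla_VT$ is the tangential part of $JSV$, which is $J\nabla_Hp$. Differentiating $K$ along $V$, we find that the trace of $\nabla_VS$ over $H$ equals $VK-2\ip{\Gamma}{\nabla_Hp}$. Hence
\[
\Delta_Hp=VK-2\ip{\Gamma}{\nabla_Hp}-\left(|S_H|^2+|\Gamma|^2\right)p .
\]
The projection of $V$ to $\xi$-space is $-p^2Du$. Regarding $K$ as a function of $\xi$ and completing a square, we obtain the following.

\begin{Lem}\label{L:Jacobi}
On any smooth graph,
\[
\Delta_H\log W=|\nabla_H\log W-\Gamma|^2+|S_H|^2+W^{-1}Du\cdot DK .
\]
\end{Lem}

For the mean curvature equation, the corresponding identity contains the full square $|\nabla\log W|^2$, and this term absorbs the cutoff function in [Kor]. Here it can be cancelled by $\Gamma$. We will discard both squares and absorb the cutoff by other means.

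\subsection{The regularized equation}

\begin{Lem}\label{L:Max}
Let $0\le\sigma\le1$ and let $u$ be a smooth solution of $\K_\eps[u]=\sigma k(\xi,u)$ with $W\le M$. Suppose that $\log W-\Phi(\xi,u)$ has a local maximum at $\xi_0$, where $\Phi$ is $C^2$ near $P=(\xi_0,u(\xi_0))$. Then
\[
\D_{N,\sigma k(P)}\Phi(P)\ge-k_1-C\eps,
\]
where $C$ depends only on $M$ and on bounds for $D\Phi(P)$ and $D^2\Phi(P)$.
\end{Lem}

\begin{proof}
We have $K=\sigma k(\xi,u)-\eps\omega u_{tt}$. Since $k_v\ge0$,
\[
W^{-1}Du\cdot D\big(\sigma k(\xi,u)\big)\ge-k_1 .
\]
Writing $\omega'$ for the gradient of $\omega$ in its argument, we also have
\begin{align*}
W^{-1}Du\cdot D(\omega u_{tt})&=\omega\,W^{-1}Du\cdot Du_{tt}+u_{tt}\,\omega'\cdot DW,\\
W^{-1}Du\cdot Du_{tt}&\le W_{tt}-W^{-3}u_{tt}^2 .
\end{align*}
Lemma \ref{L:Jacobi} now gives
\begin{equation}\label{E:RegJac}
\Delta_H\log W\ge-k_1+\eps\left(\omega W^{-3}u_{tt}^2-\omega W_{tt}-u_{tt}\,\omega'\cdot DW\right).
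\end{equation}
At $\xi_0$ the first and second derivative tests give $|DW|\le C$ and $W_{tt}\le C(1+|u_{tt}|)$, as well as
\[
\Delta_H\log W\le\D_{N,K}\Phi=\D_{N,\sigma k(P)}\Phi+\eps\omega u_{tt}\ip{D\Phi}{N}.
\]
Combining these with \eqref{E:RegJac} we get
\[
\D_{N,\sigma k(P)}\Phi\ge-k_1+\eps\left(c\,u_{tt}^2-C|u_{tt}|-C\right)
\]
with $c=c(M)>0$. The expression in parentheses is bounded below.
\end{proof}

\section{The Dirichlet problem}\label{S:Dir}

\subsection{Smooth data}

The following construction is essentially that of [ST]. We give the proof because we need the dependence of the gradient bound on the data. Put $\|\varphi\|=\sup|D\varphi|+\sup|D^2\varphi|$, using the operator norm for the Hessian.

\begin{Lem}\label{L:Exist}
There is $C=C(r,k_1,k_2)$ with the following property. Given $\varphi\in C^\infty(\bar B_r)$, the problem
\[
\K_\eps[u]=k(\xi,u)\ \text{ in }B_r,\qquad u=\varphi\ \text{ on }\dee B_r
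\]
has, for all sufficiently small $\eps>0$, a solution $u_\eps^\varphi\in C^\infty(\bar B_r)$ with
\[
W\le M:=C(1+\|\varphi\|).
\]
Along some sequence $\eps\searrow0$ these solutions converge uniformly to a solution $u^\varphi\in C^\infty(B_r)\cap C(\bar B_r)$ of \eqref{E:Levi}, which satisfies the same gradient bound.
\end{Lem}

\begin{proof}
Let $g=(|\xi|^2-r^2)/2$. For every $N$ we have $\Delta_Ng\ge1$, and $|Dg|\le r$ on $\bar B_r$. Let $u$ be a smooth solution of the problem with data $(\sigma k,\sigma\varphi)$, where $0\le\sigma\le1$.

Since $rk_2<1$, we can choose $A=C(1+\|\varphi\|)$, with $A>2\|\varphi\|$, so that
\[
\K_\eps[\sigma\varphi+Ag]\ge\frac{A-2\|\varphi\|}{1+\|\varphi\|+Ar}>k_2,
\qquad \K_\eps[\sigma\varphi-Ag]<0 .
\]
These inequalities are strict, so the second derivative test shows that
$\sigma\varphi+Ag\le u\le\sigma\varphi-Ag$.
Hence $W\le1+\|\varphi\|+Ar$ on $\dee B_r$. Set
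\[
A'=\frac{k_1+2}{1-rk_2},\qquad M=(1+\|\varphi\|+Ar)\,\exp(A'r^2/2).
\]
The function $\Phi=-A'g$ satisfies $\D_{N,\kappa}\Phi\le-k_1-2$ for $0\le\kappa\le k_2$. Suppose that $W\le2M$ and that $\eps$ is small in terms of $M$ and $\Phi$. Then by Lemma \ref{L:Max} the function $\log W+A'g$ has no interior maximum. Thus
\begin{equation}\label{E:Boot}
W\le2M\text{ on }\bar B_r\quad\Longrightarrow\quad W\le M\text{ on }\bar B_r .
\end{equation}

Fix such an $\eps$ and consider the set of $\sigma$ for which there is a solution in $C^{2,1/2}(\bar B_r)$ with $W\le M$. (Such solutions are smooth.) The set contains $0$. It is open by \eqref{E:Boot} and the implicit function theorem, since the linearized operator is elliptic with zeroth-order coefficient $-\sigma k_v\le0$. It is closed by the global H\"older estimate for the gradient [GT, Theorem 13.7] and the Schauder estimates. So it contains $1$.

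The last assertion follows from the Arzel\`a--Ascoli theorem and Theorem \ref{T:CLM}.
\end{proof}

\subsection{Comparison}

\begin{Lem}\label{L:Comp}
Let $u\in C(\bar B_r)$ be a viscosity solution of \eqref{E:Levi} in $B_r$ and let $U\in C^2(B_r)\cap C(\bar B_r)$ be a classical solution. Then
\[
\max_{\bar B_r}|u-U|=\max_{\dee B_r}|u-U|.
\]
\end{Lem}

\begin{proof}
Suppose that the maximum of $u-U$ exceeds the maximum of $(u-U)^+$ on $\dee B_r$. Then the same is true on a slightly smaller ball $B'$.

On $\bar B'$ the linearization of $\K$ at $U$ has bounded coefficients, and the coefficient of $\dee_x^2$ has a positive lower bound by \eqref{E:Coord}. So for $A$ large and then $\eta>0$ small, the function $\psi=U-\eta\exp(Ax)$ satisfies $\K[\psi]<\K[U]$ on $\bar B'$. For small $\eta$ the maximum of $u-\psi$ on $\bar B'$ is attained at an interior point where $u>U$. At that point
\[
k(\xi,u)\le\K[\psi]<k(\xi,U)\le k(\xi,u),
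\]
which is absurd. The difference $U-u$ is treated in the same way.
\end{proof}

\section{The distance function}\label{S:Dist}

In this section $u\in C(\bar B_{2r})$ is a viscosity subsolution of \eqref{E:Levi} in $B_{2r}$. We set
\[
E=\{(\xi,v):\xi\in\bar B_{2r},\ v\le u(\xi)\},\qquad d=\dist(\cdot,E).
\]

\subsection{Test surfaces}

We first check that test surfaces need not be graphs.

\begin{Lem}\label{L:Test}
Let $Q$ be a point of the graph of $u$ over $B_{2r}$. Let $\rho$ be $C^2$ near $Q$ with $D\rho(Q)\ne0$, and suppose that $\rho|_E$ has a local minimum at $Q$. Then at $Q$
\[
\Delta_N\rho\ge k(Q)\,|D\rho|,\qquad N=D\rho/|D\rho|.
\]
\end{Lem}

\begin{proof}
Adding the fourth power of the distance to $Q$, we may assume that the minimum is strict. For $\eta>0$, minimize
\[
\rho(\xi,v)-\eta\log\big(u(\xi)-v\big)
\]
over the part of a small closed ball about $Q$ where $v<u(\xi)$. The minimum points $Q_\eta=(\xi_\eta,v_\eta)$ tend to $Q$ as $\eta\to0$.

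Put $s=u(\xi_\eta)-v_\eta>0$. Varying $v$ shows that $\rho_v(Q_\eta)=-\eta/s<0$. So near $Q_\eta$ the set $\{\rho<\rho(Q_\eta)\}$ has the form $\{v>\varphi(\xi)\}$ with $\varphi$ of class $C^2$. Varying $\xi$ with $u(\xi)-v$ fixed shows that $u-s\le\varphi$ near $\xi_\eta$, with equality at $\xi_\eta$.

The level set of $\rho$ through $Q_\eta$ therefore has Levi curvature at least $k(\xi_\eta,u(\xi_\eta))$ at $Q_\eta$. Now let $\eta\to0$.
\end{proof}

\subsection{Oka's lemma with a drift term}

The function $d$ is locally semiconcave off $E$, so it has a second-order Taylor expansion almost everywhere [EG, \S6.4]. Let $P\notin E$ be such a point. Put $N'=-Dd(P)$, so that $Q=P+dN'$ is the nearest point of $E$. We assume that $P$ and $Q$ lie over $B_{2r}$.

The next lemma is the classical argument of Hartogs and Oka, with the Levi curvature retained.

\begin{Lem}\label{L:Oka}
Let $\psi=-\log d$. If $h$ is a unit vector and $h'$ is its orthogonal projection to $H_{N'}$, then at $P$
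\[
D^2\psi(h,h)+D^2\psi(Jh,Jh)\ge\frac{k(Q)}{d}\,|h'|^2 .
\]
\end{Lem}

\begin{proof}
By continuity in $h$ we may assume that $h'\ne0$. Let $\phi$ be the second-order Taylor polynomial of $\psi$ at $P$ plus $\eta|\cdot-P|^2$, where $\eta>0$. Then $\phi\ge\psi$ near $P$.

Choose a $\C$-linear map $A$ with $Ah'=h$, put $\Xi(Y)=P+A(Y-Q)$, and let
\[
\rho(Y)=\log|Y-\Xi(Y)|+\phi(\Xi(Y)).
\]
For $Y\in E$ near $Q$ we have $|Y-\Xi(Y)|\ge d(\Xi(Y))$. So $\rho\ge0$ there, while $\rho(Q)=0$. Since $D\phi(P)=N'/d$, the terms involving $A$ cancel in the gradient, and $D\rho(Q)=N'/d$. By Lemma \ref{L:Test}, $\Delta_{N'}\rho\ge k(Q)/d$ at $Q$.

On the complex line $Y=Q+\zeta h'$ we have $Y-\Xi(Y)=dN'+\zeta(h'-h)$. The vector $h'-h$ is a complex multiple of $N'$, so $\log|Y-\Xi(Y)|$ is harmonic in $\zeta$ near $0$. Taking the Laplacian in $\zeta$ at $0$ we find that
\[
D^2\phi(h,h)+D^2\phi(Jh,Jh)=|h'|^2\Delta_{N'}\rho\ge|h'|^2k(Q)/d .
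\]
Let $\eta\to0$.
\end{proof}

Now put
\[
\lambda=-\log d+k_2d=\psi+k_2\exp(-\psi).
\]

\begin{Lem}\label{L:Drift}
Suppose that $k_2d\le1/2$ at $P$, that $k_0\le\kappa\le k_2$, and that $\kappa\le k(Q)+2k_1d$. Then for every unit vector $N$ we have
\[
\D_{N,\kappa}\lambda(P)\ge\frac{k_0}{4d}\,|N-N'|^2-2k_1 .
\]
\end{Lem}

\begin{proof}
Let $c$ be the modulus of the hermitian product of $N$ and $N'$. A unit vector $h\in H_N$ satisfies $|h'|=c$ and $\ip h{N'}^2+\ip{Jh}{N'}^2=1-c^2$. Since $D\psi=N'/d$, the chain rule and Lemma \ref{L:Oka} give
\begin{align*}
\D_{N,\kappa}\lambda
&\ge\frac{1-k_2d}{d}\Big(k(Q)c^2-\kappa\ip N{N'}\Big)+\frac{k_2}{d}(1-c^2)\\
&\ge\frac{(1-k_2d)\,\kappa}{d}\Big(1-\ip N{N'}\Big)-2k_1 .
\end{align*}
Finally, $1-\ip N{N'}=\frac12|N-N'|^2$.
\end{proof}

Thus the Levi curvature of the graph compensates for the drift term in \eqref{E:DDef}, and there is a surplus whenever $N$ differs from $N'$.

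\subsection{Weights}

Assume now that
\begin{equation}\label{E:Holder}
|u(\xi)-u(\xi')|\le L|\xi-\xi'|^\alpha\ \text{ on }\bar B_{2r},\qquad \tfrac12<\alpha\le1,\quad L\ge1 .
\end{equation}
Put $\beta=1/\alpha$ and $\gamma=2-\beta>0$. For $\delta>0$ let
\[
U_\delta=\{(\xi,v):\xi\in\bar B_r,\ |v-u(\xi)|\le\delta^2\}.
\]

\begin{Lem}\label{L:Weight}
There are $c_1,\delta_*>0$, depending only on $\alpha,L,r,k_0,k_1,k_2$, such that for $0<\delta\le\delta_*$ there is a smooth function $\Lambda_\delta$ near $U_\delta$ with the following properties.
\begin{enumerate}
\item[(i)] $0\le\Lambda_\delta\le6\log(1/\delta)$ on $U_\delta$.
\item[(ii)] If $P_0\in U_\delta$ and $N$ is a unit vector with $|\ip Ne|\le\delta^3$, then
\[
\D_{N,k(P_0)}\Lambda_\delta(P_0)\ge c_1\delta^{-\gamma}.
\]
\end{enumerate}
\end{Lem}

Bounded weights with large complex Hessian are a familiar tool in the $\bar\dee$-Neumann problem [Cat], and Harrington [Har] obtains such weights from a quantitative form of Oka's lemma. In our setting the drift term must also be overcome. This is possible only for steep normals, and it is where the exponent $1/2$ enters.

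\begin{proof}
Throughout, $\delta$ is small in terms of the listed constants. If $\xi\in\bar B_{2r}$ and $0<s\le1$, then
\begin{equation}\label{E:dBounds}
(s/2L)^\beta\le d\big(\xi,u(\xi)+s\big)\le s .
\end{equation}
Indeed, by \eqref{E:Holder}, a point $(\xi',v')\in E$ with $|\xi-\xi'|\le(s/2L)^\beta$ has $v'\le u(\xi)+s/2$, and $s/2\ge(s/2L)^\beta$.

Let $\chi\ge0$ be a smooth function of integral one supported in the ball $|Y|\le\delta^5$ of $\C^2$. Put $\ell=\delta-3\delta^2$ and define
\[
\Lambda_\delta(P_0)=\frac1\ell\int_{3\delta^2}^{\delta}\int\lambda(P_0+\tau e+Y)\,\chi(Y)\,dY\,d\tau .
\]

Let $P_0\in U_\delta$ and let $P=P_0+\tau e+Y$ be a point occurring in the integral. Since $\delta^5+L\delta^{5\alpha}\le\delta^2$, the height of $P$ above the graph is within $2\delta^2$ of $\tau$. So \eqref{E:dBounds} gives
\begin{equation}\label{E:dRange}
\delta^5\le d(P)\le2\delta,
\end{equation}
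and at the two ends of the range of $\tau$ it gives
\begin{equation}\label{E:dEnds}
d(P_0+3\delta^2e+Y)\le5\delta^2,\qquad d(P_0+\delta e+Y)\ge(\delta/4L)^\beta .
\end{equation}
By \eqref{E:dRange}, $\Lambda_\delta$ is smooth near $U_\delta$ and satisfies (i). Also $P$ and its nearest points $Q\in E$ lie over $B_{2r}$.

For (ii), fix $P_0$ and $N$ and put $\kappa=k(P_0)$. Since $k_v\ge0$ and $|Y|\le d(P)$,
\[
k(Q)\ge k(P)-k_1d\ge k(P_0+Y)-k_1d\ge\kappa-2k_1d .
\]
So Lemma \ref{L:Drift} applies at almost every such $P$. We have $\ip{N'}e=-\dee_vd$, and hence
\[
|N-N'|^2\ge\big(\dee_vd+\ip Ne\big)^2\ge\tfrac12(\dee_vd)^2-\delta^6 .
\]
Using \eqref{E:dRange} we obtain
\begin{equation}\label{E:Gain}
\D_{N,\kappa}\lambda\ge\frac{k_0}{2}\left(\dee_v\sqrt d\right)^2-k_0-2k_1
\end{equation}
almost everywhere on the region of integration.

On that region $\lambda$ is a smooth decreasing function of $d$, so it is locally semiconvex. Its distributional Hessian therefore dominates its pointwise Hessian. Since $\D_{N,\kappa}$ has constant coefficients, $\D_{N,\kappa}\Lambda_\delta(P_0)$ is at least the average of the right side of \eqref{E:Gain}.

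For each $Y$, the Cauchy--Schwarz inequality and \eqref{E:dEnds} give
\[
\frac1\ell\int_{3\delta^2}^\delta\left(\dee_v\sqrt d\right)^2d\tau
\ge\frac{\left((\delta/4L)^{\beta/2}-\sqrt5\,\delta\right)^2}{\ell^2}
\ge\tfrac14(4L)^{-\beta}\,\delta^{-\gamma},
\]
where we have used $\beta<2$. For small $\delta$ this absorbs the constant terms in \eqref{E:Gain}, and (ii) follows.
\end{proof}

\section{Interior regularity}\label{S:Reg}

\subsection{H\"older continuous solutions}

\begin{Thm}\label{T:Main}
Let $k$ satisfy \eqref{E:Hyp} and let $u$ be a viscosity solution of \eqref{E:Levi} in $\Omega$ which is locally H\"older continuous with exponent $\alpha>1/2$. Then $u\in C^\infty(\Omega)$.

Moreover, suppose that $\bar B_{2r}\subset\Omega$, that \eqref{E:Bounds} holds on $\bar B_{2r}\times\R$, and that \eqref{E:Holder} holds. Then
\[
\sup_{B_{r/2}}|Du|\le C(\alpha,L,r,k_0,k_1,k_2).
\]
\end{Thm}

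\begin{proof}
By \S\ref{SS:Local} it suffices to work in the setting of the second paragraph and to prove smoothness in $B_{r/2}$.

\emph{Constants.} There is $C_2=C_2(r,k_2)$ with the following property. Whenever $m\ge4$ and $r/2\le r'-r/m<r'\le r$, there is a smooth function $\zeta(\xi)$ with $0\le\zeta\le1$, equal to $0$ on $B_{r'-r/m}$ and to $1$ on $\dee B_{r'}$, such that $|\D_{N,\kappa}\zeta|\le C_2m^2$ for all $N$ and all $0\le\kappa\le k_2$.

Choose $m_*\ge4$ so that for all $m\ge m_*$
\begin{equation}\label{E:mStar}
m^{-4/\gamma}\le\delta_*,\qquad
C_2m^3+k_1+1<c_1m^4,\qquad
\frac{36}{\gamma}\log m\le\frac m2 .
\end{equation}

\emph{Approximation.} Let $j$ be large. Mollifying $u$ at scale $1/j$ we obtain $\varphi_j\in C^\infty(\bar B_r)$ with
\[
|\varphi_j-u|\le Lj^{-\alpha},\qquad\|\varphi_j\|\le CLj^2 .
\]
By Lemma \ref{L:Comp}, the solution $u^{\varphi_j}$ of Lemma \ref{L:Exist} satisfies $|u^{\varphi_j}-u|\le Lj^{-\alpha}$ on $\bar B_r$.

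Set
\[
m_0=3\log j,\qquad m_i=2^{-i}m_0,\qquad\delta_i=m_i^{-4/\gamma},
\]
and let $I$ be the first index with $m_I\le m_*$. Put $r_0=r$ and $r_{i+1}=r_i-r/m_i$ for $i<I$. Since $\sum_{i<I}1/m_i\le2/m_*$, we have $r_I\ge r/2$.

For $i<I$ let $\zeta_i$ be a cutoff function as above with $m=m_i$ and $r'=r_i$, and put
\[
\Phi_i=m_i\zeta_i-\Lambda_{\delta_i}.
\]
For fixed $j$ there are finitely many of these functions, and each is smooth near the compact set $U_{\delta_i}$. So we can choose $\eps_j<1/j$, with $\eps_j$ decreasing in $j$, such that $u_j=u^{\varphi_j}_{\eps_j}$ satisfies
\[
|u_j-u|\le2Lj^{-\alpha},\qquad\log W\le m_0\quad\text{on }\bar B_r,
\]
and such that the term $C\eps_j$ in Lemma \ref{L:Max} is at most $1$ for each $\Phi_i$ at all points of $U_{\delta_i}$. Here and below $W$ and $N$ refer to $u_j$.

Since $\delta_i\ge(3\log j)^{-4/\gamma}$, for large $j$ the graph of $u_j$ lies in every $U_{\delta_i}$.

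\emph{Iteration.} We claim that
\begin{equation}\label{E:Claim}
\log W\le m_i\ \text{ on }\bar B_{r_i}\qquad(0\le i\le I).
\end{equation}
This holds for $i=0$. Assume it for some $i<I$, and consider a point where
\[
\Theta=\log W-\Phi_i(\xi,u_j)=\log W+\Lambda_{\delta_i}(\xi,u_j)-m_i\zeta_i
\]
attains its maximum over $\bar B_{r_i}$.

If this point is on the boundary, then $\Theta\le6\log(1/\delta_i)$ by \eqref{E:Claim} and Lemma \ref{L:Weight}(i).

If it is interior, let $P_0$ be the corresponding point of the graph of $u_j$. Lemma \ref{L:Max} and \eqref{E:mStar} give
\[
\D_{N,k(P_0)}\Lambda_{\delta_i}(P_0)\le C_2m_i^3+k_1+1<c_1m_i^4=c_1\delta_i^{-\gamma}.
\]
By Lemma \ref{L:Weight}(ii) we must have $1/W=|\ip Ne|>\delta_i^3$ at this point, so that $\Theta\le9\log(1/\delta_i)$.

In either case, on $\bar B_{r_{i+1}}$ we get
\[
\log W\le\Theta\le9\log(1/\delta_i)=\frac{36}{\gamma}\log m_i\le m_{i+1}.
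\]
This proves \eqref{E:Claim}.

Taking $i=I$ we see that $|Du_j|\le\exp(m_*)$ on $B_{r/2}$ for all large $j$. Since $u_j\to u$ uniformly, Theorem \ref{T:CLM} shows that $u$ is smooth in $B_{r/2}$, and the gradient bound passes to the limit.
\end{proof}

By Morrey's inequality the theorem applies, in particular, to viscosity solutions in $W^{1,q}_{\rm loc}(\Omega)$ with $q>6$.

\subsection{Rough boundary data}

The Lipschitz bound of Lemma \ref{L:Exist} uses two derivatives of the data. With Theorem \ref{T:Main}, slightly more than one derivative is enough for classical solvability.

\begin{Thm}\label{T:Dir}
Let $k$ be smooth and satisfy \eqref{E:Bounds} on $\bar B_r\times\R$, and let $\varphi\in C^{1,\theta}(\bar B_r)$ with $0<\theta<1$. Then \eqref{E:Levi} has a solution
\[
u\in C^\infty(B_r)\cap C^{(1+\theta)/2}(\bar B_r)
\]
with $u=\varphi$ on $\dee B_r$. It is the only viscosity solution in $C(\bar B_r)$ with these boundary values.
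\end{Thm}

\begin{proof}
Extend and mollify $\varphi$ to get smooth $\varphi_j$ with $|\varphi_j-\varphi|\le Cj^{-1-\theta}$ and $\|\varphi_j\|\le Cj^{1-\theta}$. By Lemma \ref{L:Comp} the solutions $u^{\varphi_j}$ converge uniformly to a function $u$, and $|u-u^{\varphi_j}|\le Cj^{-1-\theta}$. As a uniform limit of solutions, $u$ is a viscosity solution.

By Lemma \ref{L:Exist},
\[
|u(\xi)-u(\xi')|\le Cj^{-1-\theta}+Cj^{1-\theta}|\xi-\xi'|.
\]
Taking $j$ comparable to $|\xi-\xi'|^{-1/2}$ we find that $u\in C^{(1+\theta)/2}(\bar B_r)$. Smoothness now follows from Theorem \ref{T:Main}, and uniqueness from Lemma \ref{L:Comp}.
\end{proof}

\subsection{Singular lines}

\begin{Thm}\label{T:Line}
Let $k$ satisfy \eqref{E:Hyp}. Let $u$ be locally H\"older continuous in $\Omega$ with exponent $\alpha>1/2$, and suppose that $u$ is a viscosity solution of \eqref{E:Levi} in $\Omega\setminus\{z=0\}$. Then $u$ is a smooth solution in all of $\Omega$.

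The statement is false for $\alpha=1/2$, even when $k\equiv1$.
\end{Thm}

\begin{proof}
The last assertion follows from Example \ref{X:Cusp}. For the first, by Theorem \ref{T:Main} it suffices to verify the viscosity inequalities at a point $\xi_0$ of the line. We may assume that $\alpha<1$. Fix $\nu$ with $1/2<\nu<\alpha$.

Suppose that $u-\varphi$ has a local minimum at $\xi_0$, which we may take to be strict. Put $\varphi_\eta=\varphi+\eta|z|^\nu$. As $\eta\searrow0$, the functions $u-\varphi_\eta$ have local minimum points $\xi_\eta\to\xi_0$. Since $\nu<\alpha$, no point of the line can be a local minimum of $u-\varphi_\eta$.

Let $s>0$ be the value of $|z|$ at $\xi_\eta$. At $\xi_\eta$ the added term $\eta|z|^\nu$ has gradient of length $q=\eta\nu s^{\nu-1}$ and Laplacian $\nu q/s$, and it does not depend on $t$. In view of \eqref{E:Coord}, the inequality $\K[\varphi_\eta]\le k(\xi_\eta,u(\xi_\eta))$ implies
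\[
q/s\le C(1+q^3).
\]
But $q^3=(q/s)\,q^2s$, and $q^2s\le\eta^2s^{2\nu-1}\to0$. So $q/s$ is bounded, and hence $q\to0$.

We may now drop the nonnegative term $\nu q/s$ from the numerator of $\K[\varphi_\eta]$ and pass to the limit. This gives $\K[\varphi](\xi_0)\le k(\xi_0,u(\xi_0))$. The subsolution inequality follows in the same way, using $\varphi-\eta|z|^\nu$.
\end{proof}

The function in Example \ref{X:Cusp} is not a supersolution on the line $z=0$, so it leaves the following question open.

\begin{Q}\label{Q:Cont}
Let $k$ satisfy \eqref{E:Hyp}. Is every continuous viscosity solution of \eqref{E:Levi} smooth? Is there an interior gradient bound in terms of $k$ and the oscillation of $u$ alone?
\end{Q}

\section{Normalization issues}\label{S:Norm}

\subsection{The equation in coordinates}\label{SS:Coord}

Following [CLM], set
\[
a=\frac{u_y-u_xu_t}{1+u_t^2},\qquad b=-\frac{u_x+u_yu_t}{1+u_t^2}.
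\]
The vectors $X=\dee_x+a\dee_t-b\dee_v$ and $JX=\dee_y+b\dee_t+a\dee_v$ are tangent to the graph, so they span $H_N$. Each has squared length $1+a^2+b^2$, and $W^2=(1+a^2+b^2)(1+u_t^2)$. Thus
\begin{equation}\label{E:Coord}
\K[u]=\frac{u_{xx}+u_{yy}+2au_{xt}+2bu_{yt}+(a^2+b^2)u_{tt}}{(1+a^2+b^2)^{3/2}(1+u_t^2)^{1/2}} .
\end{equation}
The regularization in [CLM] adds $\eps^2u_{tt}/(1+u_t^2)$ to the numerator. This is \eqref{E:Reg}, with our $\eps$ standing for their $\eps^2$.

With this normalization a sphere of radius $R$ has Levi curvature $2/R$. Other authors divide by $2$.

\subsection{Signs and localization}\label{SS:Local}

The map $(z,w)\mapsto(\bar z,\bar w)$ is an isometry which takes complex lines to complex lines and exchanges the two sides of a graph. Hence $u$ solves \eqref{E:Levi} if and only if $-u(x,-y,t)$ solves the same equation with $k$ replaced by $-k(x,-y,t,-v)$. This change preserves \eqref{E:Hyp} and reverses the sign of $k$. So in local questions we may assume that $k>0$.

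Given a point of $\Omega$, translate it to the origin and fix a closed ball about it in $\Omega$. Replace $k(\xi,v)$ by $k(\xi,\vartheta(v))$, where $\vartheta$ is smooth, nondecreasing, constant near $\pm\infty$, and equal to the identity near the range of $u$ on that ball. This does not change the equation satisfied by $u$ there, and it gives the first three conditions in \eqref{E:Bounds}. The last condition holds once $r$ is small.

\end{document}
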